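\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage[aligntableaux=center]{ytableau}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\sym}{\mathbf{Sym}}
\newcommand{\both}{{\nwarrow\!\!\!\nearrow}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}

\title[Vertically symmetric alternating sign matrices]{Vertically symmetric alternating sign matrices and pairs of plane partitions: a short proof of a Cauchy-type identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and H\"ongesberg studied an $(n+3)$-parameter generating function for vertically symmetric alternating sign matrices of order $2n+1$. They proved that it also enumerates certain pairs of plane partitions of equal shape, which amounts to an expansion into symplectic characters. We give a short proof of this Cauchy-type identity that starts from the definitions and quotes only the Lindstr\"om--Gessel--Viennot lemma. A single partial fraction decomposition replaces the sign-reversing involutions of their first proof and the block determinant calculations of their second. Their other main result, a signed lattice path model for the same generating function, follows in a few more lines.
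\end{abstract}

\maketitle

\section{Introduction}

A square matrix with entries $0,1,-1$ is an \emph{alternating sign matrix} (ASM) if the nonzero entries of every row and of every column read $1,-1,1,\ldots,-1,1$. It is \emph{vertically symmetric} (a VSASM) if reversing the order of its columns leaves it unchanged, as in
\[
\begin{pmatrix}
0&0&1&0&0\\
1&0&-1&0&1\\
0&0&1&0&0\\
0&1&-1&1&0\\
0&0&1&0&0
\end{pmatrix}.
\]
ASMs have the same counting sequence as the cyclically symmetric lozenge tilings of a hexagon with a central triangular hole of size $2$ \cite{And79,Zei96,Kra06}. This remains true when a reflective symmetry is imposed on both sides \cite{MRR87,Kup02}. Fischer and Schreier-Aigner \cite{FS23} refined the first coincidence by $n+3$ statistics, and they introduced \emph{arrowed monotone triangles} for this purpose. Fischer and H\"ongesberg \cite{FH} did the same for the second. They showed that the arrowed monotone triangles belonging to VSASMs have the same generating function as certain pairs of plane partitions (Theorem~\ref{thm:pairs}) and as certain signed families of lattice paths (Theorem~\ref{thm:paths}).

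The purpose of this paper is to simplify the proof of these results. We are not aware of proofs other than those in \cite{FH}. There, the operator formula of \cite{FS23} is taken as given and turned into a quotient of a determinant by a Vandermonde product. Most of the work lies in passing from this quotient to plane partitions, and this is done in two ways. The first \cite[Sections~4 and~5]{FH} constructs the signed path model and then removes the signs by two involutions. The second \cite[Appendix~A]{FH} factorizes two determinants of order $2n$, proves three identities by simultaneous induction, and finishes with a further matrix multiplication.

We keep the quotient and the final lattice paths of the second proof, and we connect them in one step. The variables occur in pairs $uX_l$, $vX_l^{-1}$ whose product does not depend on $l$. Consequently
\[
\frac{t}{(1-uX_lt)(1-vX_l^{-1}t)}=\frac{1}{\tau-(uX_l+vX_l^{-1})}\qquad\text{with }\tau=t^{-1}+uvt,
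\]
and partial fractions in $\tau$ factor the matrix that counts the paths into a triangular matrix and the matrix in the quotient (Lemma~\ref{lem:pf}). We also obtain the quotient without the operator formula, by summing geometric series over one row of the triangle (Lemma~\ref{lem:sym}). No signed objects, shift operators or character formulas enter the proof of Theorem~\ref{thm:pairs}. The proof is not bijective.

The ingredients have the following origins. Lemma~\ref{lem:sym} is equivalent to \cite[Theorem~2.2]{FS23}. Our proof of it adapts Lieb's coordinate Bethe ansatz \cite{Lie67}, with the bookkeeping by words used in \cite[Section~3.3]{DGHMT}. Similar cancellations underlie Fischer's operator formula \cite{Fis06} and Borodin's symmetrization formula \cite{Bor17}; see \cite{FG26} for the relation between the latter and monotone triangles. Lemma~\ref{lem:asym} is from \cite{AFKNT}, see also \cite{FS24}. Its use here and the induction that proves it are those of \cite[Section~3]{FH}, which we only condense. The partial fraction coefficients are those of Newton's divided differences. Row operations of this kind are applied to bialternants in \cite[Lemma~7.2]{FS23} and \cite[Section~4]{FH}, and Hamel and King \cite{HK17} use them to derive flagged Jacobi--Trudi formulas for symplectic characters.

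\section{Main results}

A \emph{monotone triangle} with $n$ rows is an array $(m_{i,j})_{1\le j\le i\le n}$ of integers whose rows increase strictly and satisfy $m_{i+1,j}\le m_{i,j}\le m_{i+1,j+1}$. We draw the rows centered, so that $m_{i-1,j-1}$ and $m_{i-1,j}$, if they exist, are the upper left and upper right neighbors of $m_{i,j}$. The triangles with bottom row $0,2,\ldots,2n-2$ encode the VSASMs of order $2n+1$, see \cite[Section~2]{FH}.

\begin{definition}[\cite{FS23}]
An \emph{arrowed monotone triangle} (AMT) is a monotone triangle together with a choice of $\nwarrow$, $\nearrow$ or the double arrow $\both$ at every entry, such that no arrow points from an entry to an equal neighbor. Let $r_i$ be the sum of row $i$, with $r_0=0$. The weight of the AMT is
\[
u^{\#\nearrow}\,v^{\#\nwarrow}\,w^{\#\both}\prod_{i=1}^n X_i^{\,r_i-r_{i-1}+(\#\nearrow\text{ in row }i)-(\#\nwarrow\text{ in row }i)},
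\]
where double arrows are counted only in the exponent of $w$.
\end{definition}

For instance, the AMT
\[
\begin{array}{ccccc}
 & & 1^{\nearrow} & & \\
 & {}^{\nwarrow}1 & & {}^{\nwarrow}4^{\nearrow} & \\
0^{\nearrow} & & {}^{\nwarrow}2^{\nearrow} & & 4^{\nearrow}
\end{array}
\]
has weight $u^3vw^2X_1^2X_2^3X_3^3$. We write $G_{k}(X_1,\ldots,X_n)$ for the sum of the weights of all AMTs with bottom row $k=(k_1,\ldots,k_n)$, and we abbreviate
\[
G=G_{(0,2,\ldots,2n-2)}(X_1,\ldots,X_n),\qquad U_i=uX_i,\qquad V_i=vX_i^{-1},\qquad Z_i=U_i+V_i.
\]

By a \emph{plane partition} we mean a Young diagram filled with positive integers that decrease weakly along rows and down columns. It is \emph{column-strict} or \emph{row-strict} if the decrease is strict in the columns or in the rows, respectively. Our diagrams have exactly $n$ rows, some of which may be empty, and we number these rows $1,\ldots,n$ \emph{from the bottom}.

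\begin{theorem}[{\cite[Theorem~2.2]{FH}}]\label{thm:pairs}
Let $n\ge1$. Then
\[
G=\prod_{i=1}^nX_i^{n-1}\sum_{(P,Q)}w^{\binom{n+1}{2}-\#\text{ entries of }P}\prod_{i=1}^nU_i^{\#\text{ entries $2i-1$ of }P}\,V_i^{\#\text{ entries $2i$ of }P}.
\]
The sum runs over all pairs of a column-strict plane partition $P$ and a row-strict plane partition $Q$ of the same shape with $n$ rows such that, for every $i$, the entries in row $i$ are at most $2i$ in $P$ and at most $i$ in $Q$.
\end{theorem}

For $n=2$, both sides equal $X_1X_2(Z_1+w)(Z_2+w)(Z_1+Z_2+w)$. A pair for $n=3$ is shown in Figure~\ref{fig:paths}. As explained in \cite[Section~2]{FH}, the fillings $P$ are symplectic tableaux in disguise, and the fillings $Q$ correspond to totally symmetric self-complementary plane partitions. The expansion of $G$ into symplectic characters \cite[Corollary~2.3]{FH} is thus a restatement of the theorem.

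For the second result, we consider lattice paths with the following steps. A step must begin and end in the region for which it is listed.
\begin{itemize}
\item In $\{x\le0\}$: the step $(1,1)$ of weight $1$ and the step $(1,0)$ of weight $w$.
\item In $\{x\ge0,\,y\ge1\}$: the step $(1,-1)$ of weight $1$ and the step $(0,-2)$ of weight $-uv$.
\item In $\{x\ge0,\,y\le1\}$: the step $(0,-1)$ of weight $1$ and the step $(-1,0)$, which has weight $Z_d$ on the line $y=2-d$.
\end{itemize}
The \emph{vertices} of a path are the end points of its steps. A family of paths is \emph{nonintersecting} if no two of them share a vertex, and its weight is the product of the weights of all its steps. The steps in the second region preserve the parity of $x+y$. As in \cite{FH}, paths of opposite parity may therefore cross in that region, while paths of equal parity may not meet.

\begin{theorem}[{\cite[Theorem~2.4]{FH}}]\label{thm:paths}
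Let $n\ge1$. Then $G$ is $\prod_{i=1}^nX_i^{n-1}$ times the sum of $\sgn\sigma$ times the weight, taken over all permutations $\sigma\in\mathcal S_n$ and all nonintersecting families of $n$ such paths in which the $i$-th path leads from $(-i,i)$ to $(\sigma(i)-1,2-\sigma(i))$.
\end{theorem}

\subsection*{Outline of the paper}
Section~\ref{sec:AMT} expresses $G$ by a determinant, and Section~\ref{sec:pairs} deduces Theorem~\ref{thm:pairs}. In Section~\ref{sec:paths}, a different expansion of the same matrix entries gives Theorem~\ref{thm:paths}.

\section{The generating function of arrowed monotone triangles}\label{sec:AMT}

We compute with rational functions in $u,v,w,X_1,\ldots,X_n$. Let $\sym_n$ denote summation over all permutations of $X_1,\ldots,X_n$, and put
\[
s(a,b)=uab+v+wa,\qquad
B_n(X_1,\ldots,X_n)=\prod_{i=1}^n\frac{s(X_i,X_i)}{X_i}\prod_{1\le i<j\le n}\frac{s(X_i,X_j)}{X_j-X_i}.
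\]

\begin{lemma}\label{lem:sym}
For integers $k_1<\dots<k_n$, we have
\[
G_k(X_1,\ldots,X_n)=\sym_n\bigl[B_n(X_1,\ldots,X_n)\,X_1^{k_1}\cdots X_n^{k_n}\bigr].
\]
\end{lemma}

\begin{proof}
For $n=1$, both sides are $X_1^{k_1}(uX_1+vX_1^{-1}+w)$. Let $n>1$ and write $X=X_n$. We record the decoration of the bottom entry $k_i$ as
\[
(p_i,q_i,\omega_i)=
\begin{cases}
(k_i+1,\,k_i+1,\,u)&\text{for }\nearrow,\\
(k_i,\,k_i,\,v)&\text{for }\nwarrow,\\
(k_i,\,k_i+1,\,w)&\text{for }\both.
\end{cases}
\]
This entry then contributes $\omega_iX^{p_i+q_i-k_i-1}$ to the weight. The possible rows $l$ above the bottom row are given by $q_i\le l_i<p_{i+1}$ for $1\le i<n$; they increase strictly because $p_i\le q_i$. The first $n-1$ rows form an arbitrary AMT with bottom row $l$ and contribute $X^{-l_1-\dots-l_{n-1}}G_l(X_1,\ldots,X_{n-1})$. We insert the induction hypothesis and sum the geometric series in each $l_i$, which is legitimate since $q_i\le p_{i+1}$. This gives $G_k=\sym_{n-1}[B_{n-1}T]$ with
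\[
T=\sum_{\text{decorations of }k}\ \prod_{i=1}^n\omega_iX^{p_i+q_i-k_i-1}\prod_{i=1}^{n-1}\frac{(X_i/X)^{q_i}-(X_i/X)^{p_{i+1}}}{1-X_i/X}.
\]

Expanding the numerators splits $T$ into terms $T_\varepsilon$ indexed by the words $\varepsilon\in\{\Lf,\Rt\}^{n-1}$, where $\varepsilon_i=\Lf$ selects $(X_i/X)^{q_i}$ and $\varepsilon_i=\Rt$ selects $-(X_i/X)^{p_{i+1}}$. For $1\le i\le n$, set
\[
a_i=\begin{cases}X_{i-1}&\text{if $i>1$ and }\varepsilon_{i-1}=\Rt,\\X&\text{otherwise,}\end{cases}
\qquad
b_i=\begin{cases}X_{i}&\text{if $i<n$ and }\varepsilon_{i}=\Lf,\\X&\text{otherwise.}\end{cases}
\]
In $T_\varepsilon$, the decoration of $k_i$ enters only through $\omega_ia_i^{p_i}b_i^{q_i}X^{-k_i-1}$. The three values of $\omega_ia_i^{p_i}b_i^{q_i}$ add up to $(a_ib_i)^{k_i}s(b_i,a_i)$, so
\begin{equation}\label{eq:word}
T_\varepsilon=\frac{(-1)^{\#\Rt\text{ in }\varepsilon}}{X\prod_{i<n}(X-X_i)}\prod_{i=1}^n\Bigl(\frac{a_ib_i}{X}\Bigr)^{k_i}s(b_i,a_i).
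\end{equation}

Suppose that $\varepsilon_{i-1}\varepsilon_i=\Rt\Lf$ for some $i$. Then $(a_i,b_i)=(X_{i-1},X_i)$, and these two variables occur in no other pair $(a_j,b_j)$. Hence $B_{n-1}T_\varepsilon$ is the product of
\[
\frac{s(X_{i-1},X_i)\,s(X_i,X_{i-1})}{X_i-X_{i-1}}
\]
and a function symmetric in $X_{i-1}$ and $X_i$. It changes sign when these variables are exchanged, and so $\sym_{n-1}$ annihilates it.

Only the words $\varepsilon=\Lf^{m-1}\Rt^{n-m}$ with $1\le m\le n$ remain. For these, \eqref{eq:word} reads
\[
T_\varepsilon=X^{k_m}\,\frac{s(X,X)}{X}\prod_{i=1}^{m-1}X_i^{k_i}\,\frac{s(X_i,X)}{X-X_i}\prod_{i=m}^{n-1}X_i^{k_{i+1}}\,\frac{s(X,X_i)}{X_i-X}.
\]
Thus $B_{n-1}T_\varepsilon$ is the bracket in the lemma evaluated at $(X_1,\ldots,X_{m-1},X,X_m,\ldots,X_{n-1})$. Summing over $m$ and applying $\sym_{n-1}$ produces every ordering of the $n$ variables once.
\end{proof}

For the bottom row $0,2,\ldots,2n-2$, the sum over permutations is a determinant, by the next lemma.

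\begin{lemma}\label{lem:asym}
For indeterminates $\alpha_1,\ldots,\alpha_n,\beta_1,\ldots,\beta_n$, we have
\[
\sum_{\sigma\in\mathcal S_n}\sgn\sigma\prod_{1\le i\le j\le n}(\alpha_{\sigma(j)}-\beta_{\sigma(i)})=\det_{1\le i,j\le n}\bigl(\alpha_i^j-\beta_i^j\bigr).
\]
\end{lemma}

\begin{proof}
The case $n=1$ is clear. The polynomial $g(t)=\prod_{m=1}^n(t-\alpha_m)$ is monic of degree $n$, so column operations turn the $i$-th entry of the last column into
\[
g(\alpha_i)-g(\beta_i)=(-1)^{n-1}\prod_{m=1}^n(\alpha_m-\beta_i).
\]
Expand along this column. The $i$-th term is $(-1)^{i-1}\prod_{m=1}^n(\alpha_m-\beta_i)$ times the determinant of order $n-1$ in the variables other than $\alpha_i,\beta_i$. By induction, this is the contribution of the permutations with $\sigma(1)=i$ to the left-hand side.
\end{proof}

Let $\phi(t)=t(t+w)$, so that $\phi(U_j)-\phi(V_i)=(U_j+V_i+w)(U_j-V_i)$. Since
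\[
s(X_i,X_j)=X_i(U_j+V_i+w)\qquad\text{and}\qquad X_j(Z_j-Z_i)=(X_j-X_i)(U_j-V_i),
\]
we have
\[
\frac{s(X_i,X_i)}{X_i}=\frac{\phi(U_i)-\phi(V_i)}{U_i-V_i}
\qquad\text{and}\qquad
X_j^2\,\frac{s(X_i,X_j)}{X_j-X_i}=X_iX_j\,\frac{\phi(U_j)-\phi(V_i)}{Z_j-Z_i}\quad(i<j).
\]
For $k_i=2i-2$, the monomial in Lemma~\ref{lem:sym} is $\prod_{i<j}X_j^2$. The bracket there is therefore
\[
\prod_{i=1}^n\frac{X_i^{n-1}}{U_i-V_i}\cdot\frac{\prod_{i\le j}\bigl(\phi(U_j)-\phi(V_i)\bigr)}{\prod_{i<j}(Z_j-Z_i)}.
\]
The first product is symmetric and $\prod_{i<j}(Z_j-Z_i)$ is antisymmetric. Lemma~\ref{lem:asym} with $\alpha_i=\phi(U_i)$ and $\beta_i=\phi(V_i)$ now gives
\begin{equation}\label{eq:bialt}
G=\frac{\prod_{i=1}^nX_i^{n-1}}{\prod_{1\le i<j\le n}(Z_j-Z_i)}\ \det_{1\le i,j\le n}\left(\frac{\phi(U_i)^j-\phi(V_i)^j}{U_i-V_i}\right).
\end{equation}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:pairs}}{Proof of Theorem 2.2}}\label{sec:pairs}

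Write $[t^k]f$ for the coefficient of $t^k$ in a power series $f$. For $1\le i,j\le n$, define
\[
H_i(t)=\prod_{l=1}^i\frac{t}{(1-U_lt)(1-V_lt)},\qquad
M_{i,j}=\sum_{k}\,[t^k]H_i(t)\cdot[t^k]\phi(t)^j.
\]

\begin{lemma}\label{lem:pf}
We have $G=\prod_{i=1}^nX_i^{n-1}\cdot\det_{1\le i,j\le n}(M_{i,j})$.
\end{lemma}

\begin{proof}
Put $\tau=t^{-1}+uvt$. As $U_lV_l=uv$ for all $l$,
\[
\frac{1}{\tau-Z_l}=\frac{t}{(1-U_lt)(1-V_lt)}=\sum_{k\ge0}\frac{U_l^k-V_l^k}{U_l-V_l}\,t^k.
\]
Partial fractions with respect to $\tau$ give
\begin{equation}\label{eq:pf}
H_i(t)=\prod_{l=1}^i\frac{1}{\tau-Z_l}=\sum_{l=1}^i\frac{c_{i,l}}{\tau-Z_l},
\qquad\text{where } c_{i,l}=\prod_{\substack{1\le m\le i\\ m\ne l}}\frac{1}{Z_l-Z_m}.
\end{equation}
It follows that
\[
M_{i,j}=\sum_{l=1}^ic_{i,l}\,\frac{\phi(U_l)^j-\phi(V_l)^j}{U_l-V_l}.
\]
So $(M_{i,j})$ is the matrix in \eqref{eq:bialt} multiplied from the left by a lower triangular matrix of determinant $\prod_ic_{i,i}=\prod_{m<i}(Z_i-Z_m)^{-1}$.
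\end{proof}

It remains to read this determinant combinatorially, for which we use the Lindstr\"om--Gessel--Viennot lemma \cite{Lin73,GV85}.

\begin{lemma}\label{lem:LGV}
Let $A_1,\ldots,A_n,E_1,\ldots,E_n$ be vertices of an acyclic directed graph with edge weights in a commutative ring. Assume that there are finitely many paths from $A_i$ to $E_j$, and let $W_{i,j}$ be the sum of their weights. Then $\det(W_{i,j})$ is the sum of $\sgn\sigma$ times the weight, taken over all $\sigma\in\mathcal S_n$ and all nonintersecting families of paths from $A_i$ to $E_{\sigma(i)}$, $1\le i\le n$.
\end{lemma}

Take $A_i=(i,2i)$ and $E_j=(j,-j)$, and allow the following steps; see Figure~\ref{fig:paths}.
\begin{itemize}
\item From a point of height $h$ with $1\le h\le2n$: the step $(0,-1)$ of weight $1$, and the \emph{horizontal} step $(1,0)$, of weight $U_l$ if $h=2l-1$ and of weight $V_l$ if $h=2l$.
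\item From a point of height at most $0$: the step $(0,-1)$ of weight $w$, and the \emph{diagonal} step $(-1,-1)$ of weight $1$.
\end{itemize}
A path from $A_i$ to $E_j$ has exactly one vertex $(k,0)$ of height $0$. Before this vertex it takes $k-i$ horizontal steps at arbitrary heights in $\{1,\ldots,2i\}$, so the total weight of these initial parts is $[t^k]H_i(t)$. After it come $j$ steps, $k-j$ of them diagonal, so the total weight of the final parts is $\binom{j}{k-j}w^{2j-k}=[t^k]\phi(t)^j$. Hence $W_{i,j}=M_{i,j}$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.5,baseline=(current bounding box.center)]
\fill[gray!15] (0.3,-3.6) rectangle (5.7,0);
\draw[help lines,dashed] (0.3,-3.6) grid (5.7,6.6);
\draw (0.3,0)--(5.7,0);
\draw[ultra thick] (1,2)--(1,1)--(2,1)--(2,0)--(1,-1);
\draw[ultra thick] (2,4)--(3,4)--(3,-1)--(2,-2);
\draw[ultra thick] (3,6)--(3,5)--(4,5)--(4,2)--(5,2)--(5,0)--(4,-1)--(4,-2)--(3,-3);
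\foreach \i in {1,2,3}{
  \fill (\i,2*\i) circle (5pt) node[left] {\scriptsize$A_{\i}$};
  \fill (\i,-\i) circle (5pt) node[left] {\scriptsize$E_{\i}$};
}
\foreach \h in {-3,...,6}{\node[right] at (5.7,\h) {\tiny$\h$};}
\end{tikzpicture}
$\qquad\longleftrightarrow\qquad
P=\begin{ytableau}5&2\\4\\1\end{ytableau}\qquad
Q=\begin{ytableau}3&1\\2\\1\end{ytableau}$
\caption{A nonintersecting family for $n=3$ and the corresponding pair $(P,Q)$. The weight of the family is $w^2U_1V_1V_2U_3$.}
\label{fig:paths}
\end{figure}

Consider a nonintersecting family, and let $i<i'$. At height $2i$, the path from $A_i$ lies to the left of the path from $A_{i'}$. With our steps, two paths cannot change sides without sharing a vertex, so the same holds at all lower heights that both paths reach. A path ending in $E_j$ passes to the right of $E_{j'}$ whenever $j'<j$, and therefore $\sigma(i)<\sigma(i')$. Thus $\sigma$ is the identity. Moreover, paths from $A_i$ to $E_i$, $1\le i\le n$, are nonintersecting exactly if, for each $i<n$, the $i$-th path lies strictly to the left of the $(i+1)$-st at all heights from $2i$ down to $-i$.

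A path from $A_i$ to $E_i$ has equally many horizontal and diagonal steps, say $\lambda_i$. Let $P_i$ list the heights of its horizontal steps, and let $Q_i$ list the numbers $d$ for which a diagonal step ends at height $-d$, both in decreasing order. This is a bijection onto the pairs consisting of a weakly decreasing sequence in $\{1,\ldots,2i\}$ and a strictly decreasing sequence in $\{1,\ldots,i\}$ of the same length. We take $P_i$ and $Q_i$ as row $i$ of arrays $P$ and $Q$.

Denote by $P_i(h)$ and $Q_i(h)$ the numbers of entries of $P_i$ and $Q_i$ that are at least $h$. At height $h\ge1$, the $i$-th path occupies the abscissas from $i+P_i(h+1)$ to $i+P_i(h)$. At height $1-d\le0$, it is at abscissa $i+Q_i(d)$. It therefore stays strictly to the left of the next path if and only if
\[
P_i(h)\le P_{i+1}(h+1)\qquad\text{and}\qquad Q_i(d)\le Q_{i+1}(d)\qquad\text{for all }h,d\ge1.
\]
These inequalities say that each entry of $P_i$ has a strictly larger entry directly above it, and that each entry of $Q_i$ has a weakly larger entry directly above it. So the nonintersecting families correspond precisely to the pairs $(P,Q)$ in Theorem~\ref{thm:pairs}. An entry $2l-1$ or $2l$ of $P$ contributes $U_l$ or $V_l$, respectively, and the exponent of $w$ is $\sum_i(i-\lambda_i)=\binom{n+1}{2}-\sum_i\lambda_i$. Lemmas~\ref{lem:pf} and~\ref{lem:LGV} now prove the theorem.\qed

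\section{\texorpdfstring{Proof of Theorem~\ref{thm:paths}}{Proof of Theorem 2.3}}\label{sec:paths}

We now expand the product in \eqref{eq:pf} in powers of $\tau^{-1}=t/(1+uvt^2)$. With $h_r$ denoting the complete homogeneous symmetric polynomial of degree $r$, we obtain $H_j(t)=\sum_{m\ge j}h_{m-j}(Z_1,\ldots,Z_j)\,\tau^{-m}$, and hence
\begin{equation}\label{eq:three}
M_{j,i}=\sum_{k}\sum_{m\ge j}\,[t^k]\phi(t)^i\cdot[t^k]\tau^{-m}\cdot h_{m-j}(Z_1,\ldots,Z_j).
\end{equation}
The steps in Theorem~\ref{thm:paths} define an acyclic graph, and a path from $(-i,i)$ to $(j-1,2-j)$ visits the three regions in the order listed. Let $(0,k)$ be its first vertex with $x\ge0$, and let $(m-1,1)$ be its first vertex in the third region. These vertices cut the path into three parts, which account for the three factors in \eqref{eq:three}.
\begin{itemize}
\item The first part has $i$ steps, of which $k-i$ are $(1,1)$. The total weight is $\binom{i}{k-i}w^{2i-k}=[t^k]\phi(t)^i$.
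\item The second part has $m-1$ steps $(1,-1)$ and $r$ steps $(0,-2)$, where $k=m+2r$. The total weight is $\binom{m-1+r}{r}(-uv)^r=[t^k]\tau^{-m}$. If there is no such integer $r\ge0$, there is no path and the coefficient vanishes.
\item The third part has $m-j$ steps $(-1,0)$, placed freely on the lines $y=2-d$ with $1\le d\le j$. The total weight is $h_{m-j}(Z_1,\ldots,Z_j)$.
\end{itemize}
Thus $W_{i,j}=M_{j,i}$ for these paths, and Lemmas~\ref{lem:pf} and~\ref{lem:LGV} complete the proof.\qed

\begin{remark}
Lemma~\ref{lem:pf} also gives the unrefined enumeration. Set $u=v=1$, $w=-1$ and $X_1=\dots=X_n=1$. The decorations of each monotone triangle then have total weight $1$, so $G$ is the number of VSASMs of order $2n+1$. Furthermore $[t^k]H_i(t)=\binom{k+i-1}{2i-1}=[z^{2i-1}](1+z)^{k+i-1}$ and $\phi(1+z)=z(1+z)$, which yields
\[
M_{i,j}=[z^{2i-1}]\,(1+z)^{i-1}\phi(1+z)^j=\binom{i+j-1}{2i-j-1}.
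\]
Up to transposition, this is the matrix whose determinant counts the cyclically and vertically symmetric lozenge tilings of the holey hexagon in \cite[Section~4]{FH}.
\end{remark}

\end{document}
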